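\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\sw}{\sqsubseteq}
\newcommand{\nsw}{\not\sqsubseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\inn}{\mathit{in}}
\newcommand{\out}{\mathit{out}}

\begin{document}

\title{On the existential definability of relations with subwords\\
over a two-letter alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A relation on words is existentially definable with subwords if it is a
projection of the set of solutions of a Boolean combination of subword
constraints between variables and constant words. Baumann, Ganardi,
Thinniyam and Zetzsche proved that, with three or more letters, these are
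exactly the recursively enumerable relations. They left the two-letter case
open. We show that the characterization holds for two letters too. We also
show that, for every alphabet with at least two letters, the length of
existential witnesses corresponds to running time on nondeterministic queue
machines, up to constant factors. In particular, witnesses of polynomial
length capture $\NP$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

The expressive power of a constraint language is measured by the relations
that it can define with the help of auxiliary unknowns, that is, by its
existentially definable relations. The model result is Matiyasevich's
theorem: for polynomial equations over the natural numbers, these are the
recursively enumerable (r.e.) relations~\cite{matiyasevich}.

Here the unknowns are words, and they are compared in the subword ordering.
We write $u\sw v$ when $u$ results from deleting some letters of $v$, not
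necessarily adjacent ones. The constraints have the form $s\sw t$ or
$s\nsw t$, where $s$ and $t$ are variables or fixed words over an alphabet
$A$. Such constraints arise, for example, in the verification of lossy
channel systems, see~\cite{KS} and its references.

Kuske proved that the existential theory of $(A^*,\sw)$ is decidable when
no constants are allowed~\cite{kuske}. Karandikar and Schnoebelen proved
that the $\Sigma_2$ theory is undecidable~\cite{KS}. Halfon, Schnoebelen
and Zetzsche then found that constants make the existential theory
undecidable, already for two letters~\cite{HSZ}. Their proof encodes
Diophantine equations and defines every r.e.\ relation between words of the
form $a^n$.

Baumann, Ganardi, Thinniyam and Zetzsche extended this to relations between
arbitrary words: when $|A|\geq 3$, a relation is existentially definable
with constants if and only if it is r.e.~\cite[Theorem~2.1]{BGTZ}. They
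observed that this fails for $|A|=1$, where the definable sets are finite
or cofinite. They left the case $|A|=2$ open and expected that a positive
answer would need substantially new techniques~\cite[Section~6]{BGTZ}. The
obstacle is that their proof uses the third letter as a marker, which forces
embeddings to pass through prescribed positions.

\medskip
\noindent\emph{Our contribution.}
We prove that every r.e.\ relation over $\{a,b\}$ is existentially
definable.

The starting point is an idea that Karandikar, Niewerth and Schnoebelen
used for the state complexity of downward closures over two
letters~\cite[Section~4]{KNS}. They build words from blocks $a^ib^{3n-i}$
in which both runs are long. An embedding cannot carry any slack from one
such block to the next, and a block that does not fit its counterpart uses
up a whole additional block. In Section~\ref{sec-sync} we use the same
effect to let the factor $a^Nb^N$ play the role of a third letter. One
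subword test then checks a condition at every position of a coded word.

Markers are of no use unless they can be inserted and removed by formulae.
We do this by alternating between two ways of reading a binary word as a
vector. In Section~\ref{sec-morphisms} this yields all morphisms, all
regular languages, and the map from a word to its code.

Section~\ref{sec-re} proves the main theorem, in a quantitative form that
holds for every alphabet with at least two letters: witness length and
nondeterministic time on queue machines agree up to constant factors. The
proof does not use Matiyasevich's theorem. Finally,
Section~\ref{sec-constants} shows that a single constant suffices over two
letters, and describes the higher quantifier alternation fragments. The
results are collected in Table~\ref{tab-summary}.

\begin{table}[htb]
\centering
\caption{Relations definable in the subword ordering. Constants are allowed
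except in the last line. The symbol $\star$ marks results of this article.}
\begin{tabular}{@{}llcc@{}}
\toprule
Formulae & Definable relations & $|A|=2$ & $|A|\geq 3$\\
\midrule
$\Sigma_1$ & recursively enumerable & $\star$ & \cite{BGTZ}\\
$\Sigma_1$, polynomial witnesses & $\NP$ & $\star$ & $\star$\\
$\Sigma_1$, witnesses in $O(T)$, $T(n)>n$ & queue time $O(T)$ & $\star$ & $\star$\\
\midrule
$\Sigma_i$, $i\geq 1$ & $\Sigma^0_i$ & $\star$ & \cite{BGTZ}\\
$\Sigma_i$, $i\geq 2$, no constants & invariant $\Sigma^0_i$ & $\star$ & \cite{BGTZ}\\
\bottomrule
\end{tabular}
\label{tab-summary}
\end{table}

\noindent\emph{Related work.}
The tools of Section~\ref{sec-basics} are in the style of~\cite{HSZ,BGTZ},
and no novelty is claimed for them. We include proofs because we need them
over two letters and with short witnesses. The plan of defining
finite-state transformations first and computations afterwards comes
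from~\cite{BGTZ}. Describing queue computations by equalities between
morphic images is classical, see~\cite{brandenburg}.

With no bound on quantifier alternation, definability in the subword
ordering was characterized by Kudinov, Selivanov and Yartseva~\cite{KSY}.
Our description of $\NP$ is an analogue of the one that Adleman and Manders
proposed for Diophantine equations with short solutions~\cite{AM}.

\section{Basic notions and results}
\label{sec-basics}

\paragraph*{Subwords}
Unless stated otherwise, the alphabet is $A=\{a,b\}$. We write $\eps$ for
the empty word, $|u|$ for the length of $u$, and $|u|_a$ for its number of
$a$'s. The length $|\bar u|$ of a tuple is the sum of the lengths of its
components. An \emph{embedding} of $u$ in $v$ is a strictly increasing,
letter-preserving map from the positions of $u$ to those of $v$. Thus
$u\sw v$ if and only if an embedding exists. Common prefixes and suffixes
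cancel: $xuy\sw xvy$ if and only if $u\sw v$.

There are two ways of reading a word as a vector. A word with $n$
occurrences of $a$ has a unique form $b^{y_0}ab^{y_1}\cdots ab^{y_n}$ with
$y_l\geq 0$, and we call $y_0,\ldots,y_n$ its \emph{gaps}. A word in
$(a^+b^+)^r$ has a unique form $a^{x_1}b^{y_1}\cdots a^{x_r}b^{y_r}$ with
positive exponents. We call $(x_1,\ldots,x_r)$ its \emph{$a$-runs} and
$(y_1,\ldots,y_r)$ its \emph{$b$-runs}.

\begin{lemma}
\label{lem-vectors}
1.\ If $|u|_a=|v|_a$, then $u\sw v$ if and only if each gap of $u$ is at
most the corresponding gap of $v$.

\noindent
2.\ If $u,v\in(a^+b^+)^r$, then $u\sw v$ if and only if each run of $u$ is
at most as long as the corresponding run of $v$.

\noindent
3.\ Let $t_1,\ldots,t_r$ have $n$ occurrences of $a$ each. Assume that, for
every $l$, at most one of them has a nonzero $l$th gap. Then exactly one
word $w$ satisfies $|w|_a=n$, $|w|_b=\sum_i|t_i|_b$ and $t_i\sw w$ for all
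$i$. Its gaps are the sums of the gaps of the $t_i$'s.
\end{lemma}
\begin{proof}
1.\ An embedding must send the $l$th $a$ of $u$ to the $l$th $a$ of $v$.

2.\ An embedding sends letters from different runs of $u$ to different runs
of $v$. Both words have $2r$ runs, so the $j$th run of $u$ goes into the
$j$th run of $v$.

3.\ By the first part, each gap of $w$ is at least the stated sum, and the
value of $|w|_b$ forces equality.
\end{proof}

We call the word $w$ in the third part the \emph{superposition} of the
$t_i$'s.

\paragraph*{Existential formulae}
An \emph{existential formula} has the form
$\exists\bar y\,\phi(\bar x,\bar y)$, where $\phi$ is a Boolean combination
of atoms $s\sw t$, and $s,t$ are variables or constant words. Equality is
mutual embedding. For a tuple $\bar u$ in the relation defined by the
formula, the \emph{witness length} of $\bar u$ is the least $|\bar v|$ such
that $\phi(\bar u,\bar v)$ holds. A relation is \emph{linearly definable}
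if some existential formula defines it with witness length in
$O(|\bar u|+1)$.

Linearly definable relations are closed under conjunction and disjunction.
They are also closed under existential quantification, provided that the
quantified word can be chosen of length linear in the remaining arguments.
This proviso is immediate at each use in Sections~\ref{sec-basics}
to~\ref{sec-morphisms}, and we do not repeat it.

A function is linearly definable if its graph is. We let such functions
occur in atoms as abbreviations: for example, $f(x)\nsw y$ stands for
$\exists z\,(z=f(x)\land z\nsw y)$. An integer variable $n$ is represented
by the word $a^n$, or by $b^n$ when it counts $b$'s.

Exchanging $a$ with $b$ and taking mirror images generate a group of four
automorphisms of $(A^*,\sw)$, called the \emph{symmetries}. The image of a
linearly definable relation under a symmetry is linearly definable: one
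applies the symmetry to the constants.

\paragraph*{Queue machines}
A \emph{queue machine} is a nondeterministic finite control with $s$ FIFO
queues over a finite alphabet $\Lambda\supseteq A$. Each transition changes
the state and performs one operation on one queue. It either appends a
specified letter at the back, or removes a specified letter from the front,
which is only possible when that letter is there. On input
$(w_1,\ldots,w_d)$, with $d\leq s$, the first $d$ queues contain
$w_1,\ldots,w_d$ and the others are empty. A run is accepting if it ends in
a final state with all queues empty. Thus an accepting run has at least
$|\bar w|$ steps.

Queue machines and nondeterministic Turing machines simulate each other
with polynomial overhead. For the less obvious direction, one stores the
tape in a queue and rotates it once for each simulated step.

\paragraph*{Counting and concatenating}
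The languages $a^*$, $a^*b$, $ba^*$, $a^*b^*$, $a^*ba^*$ and $a^*baaa$ are
definable without quantifiers, using constants of length at most $5$. For
example, $x\in a^*baaa$ if and only if $baaa\sw x$, $baaaa\nsw x$ and
$bb\nsw x$.

\begin{lemma}[after~\cite{HSZ}]
\label{lem-count}
The relations $|u|_a=|v|_a$ and $|w|_a=|u|_a+|v|_a$ are linearly definable,
and so are their analogues for $b$.
\end{lemma}
\begin{proof}
We first define the successor relation between $u=a^n$ and $v=a^m$.
Require the existence of $x=a^ibaaa$ and $y=a^kb$ with
\[
v\nsw u,\qquad v\sw x,\qquad y\nsw x,\qquad u\nsw y .
\]
These conditions read $n<m$, $m\leq i+3$, $i<k$ and $k<n$, and they imply
$m=n+1$. Conversely, if $m=n+1$ and $n\geq 2$, they hold for $i=n-2$ and
$k=n-1$. The cases $n=0$ and $n=1$ are added with constants.

Now $a^{|u|_a}$ is the only $x\in a^*$ with $x\sw u$ and $xa\nsw u$. This
defines $|u|_a=|v|_a$, and also $|v|_a=|u|_a+1$.

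For addition, consider a word $x=a^iba^j$ and let $n=|u|_a$. The words
$a^nb$ and $a^{n+1}b$ are definable from $u$, as the words of $a^*b$ with
the right number of $a$'s. We have $i=n$ if and only if $a^nb\sw x$ and
$a^{n+1}b\nsw x$. The mirror condition expresses $j=|v|_a$. It remains to
require $|w|_a=|x|_a$.
\end{proof}

\begin{lemma}
\label{lem-concat}
The following are linearly definable:

\noindent
1.\ the relation $w=uv$, using only constants of length at most $5$;

\noindent
2.\ any fixed linear equation, with integer coefficients, between numbers
of occurrences of letters in the arguments;

\noindent
3.\ the function $n\mapsto c^n$, for any fixed nonempty word $c$.
\end{lemma}
\begin{proof}
1.\ We start with the relation $v=ub^k$ between $u$, $b^k$ and $v$. Let
$n=|u|_a$ and require
\[
u\sw v,\quad |v|_a=n,\quad |v|_b=|u|_b+k,\quad
\exists j:\ a^nb^{j+1}\nsw u\ \land\ a^nb^{j+k}\sw v .
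\]
The two auxiliary words lie in $a^*b^*$ and are specified by
Lemma~\ref{lem-count}. By Lemma~\ref{lem-vectors}(1), the last condition
says that the last gap of $v$ exceeds that of $u$ by at least $k$. The
conditions therefore hold exactly when $v=ub^k$. By symmetry, $b^ku$,
$ua^k$ and $a^ku$ are definable too.

Next, $uav$ is the superposition of $u\,a^{|v|_a+1}$ and $a^{|u|_a+1}v$, so
it is definable by Lemmas~\ref{lem-vectors}(3) and~\ref{lem-count}. By
symmetry, so is $ubv$. Finally, $w=uv$ if and only if either $u=\eps$ and
$w=v$, or $u=u'e$ and $w=u'ev$ for some word $u'$ and some $e\in\{a,b\}$.

2.\ Two words commute if and only if they are powers of a common
word~\cite[Chapter~1]{lothaire}. Hence $x\in(ab)^*$ if and only if
$x\,ab=ab\,x$. Then $|u|_a=|v|_b$ if and only if some $x\in(ab)^*$ has
$|x|_a=|u|_a$ and $|x|_b=|v|_b$. Together with Lemma~\ref{lem-count}, this
gives all linear equations.

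3.\ The word $c^n$ is the only $w$ with $wc=cw$ and $|w|=n|c|$.
\end{proof}

For $u,v\in(a^+b^+)^*$, we write $u\equiv_a v$ when $u$ and $v$ have the
same $a$-runs, and $u\equiv_b v$ when they have the same $b$-runs. Both
relations are false if an argument is outside $(a^+b^+)^*$. A word of
$(a^+b^+)^*$ is determined by its $\equiv_a$-class and its
$\equiv_b$-class.

\begin{lemma}
\label{lem-runs}
The relations $\equiv_a$ and $\equiv_b$ are linearly definable.
\end{lemma}
\begin{proof}
We have $w\in(a^+b^+)^r$ if and only if $w\in\{\eps\}\cup aA^*b$,
$(ab)^r\sw w$ and $(ab)^{r+1}\nsw w$. This is a linearly definable relation
between $w$ and $r$.

Now $u\equiv_a v$ if and only if there are $r$ and $p$ such that
$u,v,p\in(a^+b^+)^r$, $p\sw u$, $p\sw v$ and $|p|_a=|u|_a=|v|_a$. Indeed,
by Lemma~\ref{lem-vectors}(2), these conditions force the three words to
have the same $a$-runs. Conversely, if $u\equiv_a v$, we obtain $p$ by
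shortening every run of $b$'s in $u$ to one letter. The proof for
$\equiv_b$ is the same, with the roles of the letters exchanged.
\end{proof}

\section{Synchronizing embeddings in the 2-letter case}
\label{sec-sync}

The \emph{code} of a sequence $y=y_1\cdots y_n$ of nonnegative integers is
the word
\[
[y]=ab^{y_1}\,ab^{y_2}\cdots ab^{y_n}.
\]
The map $y\mapsto[y]$ is an injective morphism. We use $H_k=\{1,\ldots,k\}$
as a generic $k$-letter alphabet. By Lemma~\ref{lem-vectors}(1),
\begin{equation}
\label{eq-codes}
w=[y]\text{ for some }y\in H_k^n
\quad\iff\quad (ab)^n\sw w\sw(ab^k)^n .
\end{equation}
Thus the set of codes of words over $H_k$ is linearly definable. A relation
on $H_k^*$ is \emph{definable on codes} if its image under $y\mapsto[y]$ is
linearly definable.

The goal of this section is to check an arbitrary condition at all
positions of several coded words at once.

\begin{proposition}[Letter-by-letter constraints]
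\label{prop-pointwise}
Let $\Phi\subseteq H_k^r$. The set of tuples $(y^1,\ldots,y^r)$ of words
over $H_k$ that have a common length $n$ and satisfy
$(y^1_l,\ldots,y^r_l)\in\Phi$ for $l=1,\ldots,n$ is definable on codes.
\end{proposition}

The proof goes through three lemmas. The first one adapts the behavior of
the blocks in~\cite[Section~4]{KNS} to blocks with arbitrary short content.

\begin{lemma}[Markers]
\label{lem-markers}
Let $N\geq 1$ and write $\#$ for $a^Nb^N$. Let $u_1,\ldots,u_n$ be any
words and let $v_1,\ldots,v_n$ be words of length less than $N$. Then
\[
u_1\#\,u_2\#\cdots u_n\#\ \sw\ v_1\#\,v_2\#\cdots v_n\#
\quad\iff\quad u_l\sw v_l\text{ for all }l .
\]
\end{lemma}
\begin{proof}
The right-to-left implication is clear. For the other one, assume $n\geq 1$
and fix an embedding. Cut the word on the right in the middle of each of
its $n$ markers. This yields the pieces
\[
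v_1a^N,\quad b^Nv_2a^N,\quad\ldots,\quad b^Nv_na^N,\quad b^N .
\]
No piece has $ab^N$ as a subword, since the $b$'s that follow an $a$ in a
piece all lie in some $v_l$. Similarly, no piece has $a^Nb$ as a subword.

Consider the image of one of the $n$ markers of the word on the left. It
cannot lie within a single piece, so there is a cut between its first and
its last letter. These images are disjoint and occur one after the other,
and there are only $n$ cuts. Hence the image of the $l$th marker spans the
$l$th cut and no other.

If one of its $a$'s were after this cut, the piece following the cut would
contain $ab^N$. If one of its $b$'s were before the cut, the piece
preceding it would contain $a^Nb$. So the $l$th cut separates the $a$'s
from the $b$'s in the image of the $l$th marker.

It follows that $u_1a^N\sw v_1a^N$ and that $b^Nu_la^N\sw b^Nv_la^N$ for
$l\geq 2$. Cancelling gives $u_l\sw v_l$ for all $l$.
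\end{proof}

The second lemma lets a formula insert markers. It first reads words
through their runs, in order to make room, and then through their gaps, in
order to fill it.

\begin{lemma}[Interleaving]
\label{lem-interleave}
Fix $k$ and positive integers $K_1,\ldots,K_r$. The function that maps
$[y^1],\ldots,[y^r]$, where $y^1,\ldots,y^r\in H_k^*$ have a common length
$n$, to
\[
\prod_{l=1}^n\bigl(a^{K_1}b^{y^1_l}\,a^{K_2}b^{y^2_l}\cdots
a^{K_r}b^{y^r_l}\bigr)
\]
is linearly definable.
\end{lemma}
\begin{proof}
The domain is definable by~\eqref{eq-codes}. Let $K=K_1+\cdots+K_r$ and
$D_i=K_{i+1}+\cdots+K_r$. For each $i$, define words $s_i$ and $t_i$ by
\[
s_i\equiv_a(a^Kb)^n,\qquad s_i\equiv_b[y^i],\qquad
a^{D_i}\,t_i=s_i\,a^{D_i}.
\]
Since the letters of $y^i$ are positive integers, the unique solution is
\[
s_i=\prod_{l=1}^n a^Kb^{y^i_l},\qquad
t_i=\prod_{l=1}^n a^{K-D_i}\,b^{y^i_l}\,a^{D_i}.
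\]
Each $t_i$ has $Kn$ occurrences of $a$. Its nonzero gaps have indices
congruent to $K_1+\cdots+K_i$ modulo $K$, and these residues are different
for different $i$. The required word is the superposition of
$t_1,\ldots,t_r$, which is definable by Lemma~\ref{lem-vectors}(3).
\end{proof}

\begin{lemma}[Sums]
\label{lem-sums}
Fix positive integers $k$, $r$ and $d$. The set of tuples
$(y^1,\ldots,y^r)$ of words over $H_k$ that have a common length $n$ and
satisfy $y^1_l+\cdots+y^r_l=d$ for all $l$ is definable on codes.
\end{lemma}
\begin{proof}
Let $N=r(k+1)+1$ and $\#=a^Nb^N$. Apply Lemma~\ref{lem-interleave} to
$[y^1],\ldots,[y^r]$ and the additional code $(ab^N)^n$, with
$K_1=\cdots=K_r=1$ and $K_{r+1}=N$. This defines the word
\[
w=v_1\#\cdots v_n\#,\qquad\text{where }
v_l=ab^{y^1_l}\cdots ab^{y^r_l}.
\]
Each $v_l$ is shorter than $N$. By Lemma~\ref{lem-markers}, the condition
$(b^d\#)^n\sw w$ holds if and only if $y^1_l+\cdots+y^r_l\geq d$ for every
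$l$. Adding the linear equation $\sum_i|[y^i]|_b=dn$ turns all these
inequalities into equalities.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-pointwise}]
We may assume that $\Phi$ is not empty and that $k\geq 2$. For each
$\tau=(\tau_1,\ldots,\tau_r)\in\Phi$, quantify the code of a word
$e^\tau\in H_2^n$. Require, for all $l$ and for $i=1,\ldots,r$,
\[
\sum_{\tau\in\Phi}e^\tau_l=|\Phi|+1,
\qquad
y^i_l+\sum_{\tau\in\Phi}(k-\tau_i)\,e^\tau_l
=k+\sum_{\tau\in\Phi}(k-\tau_i).
\]
These are $r+1$ instances of Lemma~\ref{lem-sums}, where a nonnegative
coefficient is realized by repeating an argument. The first equation says
that exactly one $\tau$ has $e^\tau_l=2$. For this $\tau$, the others
reduce to $y^i_l=\tau_i$. Hence the words $e^\tau$ exist if and only if
$(y^1_l,\ldots,y^r_l)\in\Phi$ for all $l$.
\end{proof}

\section{Definability of morphisms and regular languages}
\label{sec-morphisms}

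We first treat morphisms and regular languages on codes. We then connect
codes with arbitrary words, over two letters in Section~\ref{ssec-decode}
and over larger alphabets in Section~\ref{ssec-larger}.

\subsection{Working with codes}

For $y\in H_k^*$, let $\hat y$ be obtained by replacing every $1$ with $0$,
and let $y^-$ be obtained by deleting every $1$.

\begin{lemma}[Erasing]
\label{lem-erase}
For $k\geq 2$, the functions $[y]\mapsto[\hat y]$ and $[y]\mapsto[y^-]$,
where $y\in H_k^*$, are linearly definable.
\end{lemma}
\begin{proof}
Let $y\in H_k^n$. Consider the following conditions on words $u,v$ and an
integer $r$:
\begin{gather*}
u\sw[y],\qquad |u|_a=n,\qquad (abb)^r\sw v\sw(ab^k)^r,\\
u\,ab\equiv_b v\,ab,\qquad |[y]|_b-|u|_b=n-r .
\end{gather*}
They hold for $u=[\hat y]$, $v=[y^-]$ and $r=|y^-|$. We show that there is
no other solution.

The first line says that $u=[z]$, with $0\leq z_l\leq y_l$ for all $l$, and
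that $v=[z']$ with $z'\in\{2,\ldots,k\}^r$. The condition on $b$-runs says
that $z'$ is the list of the nonzero entries of $z$. So $z$ has $n-r$
zeros, and each of them contributes at least $1$ to $\sum_l(y_l-z_l)$. By
the last equation, this sum is exactly $n-r$. Thus $y_l=1$ whenever
$z_l=0$, and $y_l=z_l\geq 2$ otherwise. That is, $z=\hat y$ and $z'=y^-$.
\end{proof}

\begin{proposition}[Morphisms and regular languages]
\label{prop-morphisms}
1.\ The graph of any morphism $h:H_k^*\to H_{k'}^*$ is definable on codes.

\noindent
2.\ Any regular language $L\subseteq H_k^*$ is definable on codes.
\end{proposition}
\begin{proof}
1.\ Choose $m\geq 1$ with $m\geq|h(j)|$ for all $j\in H_k$. Let
$g(j)\in H_{k'+1}^m$ be obtained from $h(j)$ by adding $1$ to each letter
and then padding with $1$'s. Extend $g$ to a morphism.

Given $y\in H_k^n$, let $y^i$, for $i=1,\ldots,m$, be the word whose $l$th
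letter is the $i$th letter of $g(y_l)$. Proposition~\ref{prop-pointwise}
defines $[y^1],\ldots,[y^m]$ from $[y]$. Lemma~\ref{lem-interleave}, with
all $K_i=1$, then defines $[g(y)]$, and Lemma~\ref{lem-erase} defines
$[g(y)^-]$. Finally, $h(y)$ is obtained by subtracting $1$ from each letter
of $g(y)^-$, which is a letter-by-letter constraint.

2.\ Take a nondeterministic automaton for $L$, with set of states $H_s$.
Then $y\in L$ if and only if there are words $p,q\in H_s^{|y|}$ such that
each $(p_l,y_l,q_l)$ is a transition and $[p][f]=[i][q]$ for some initial
state $i$ and some final state $f$. We conclude with
Proposition~\ref{prop-pointwise} and Lemma~\ref{lem-concat}.
\end{proof}

\subsection{From codes to arbitrary words}
\label{ssec-decode}

A morphism $h:H_k^*\to\{a,b\}^*$ is \emph{readable} if the function
$[y]\mapsto h(y)$ is linearly definable. Note that the value is now the
word $h(y)$ itself and not its code.

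\begin{proposition}[Decoding]
\label{prop-decode}
Every morphism $h:H_k^*\to\{a,b\}^*$ is readable.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop-morphisms}(1), if $h$ is readable then so is
$h\circ g$, for any morphism $g$ with values in the domain of $h$. It
therefore suffices to treat the morphism $\iota$ given by $1\mapsto a$,
$2\mapsto b$. We reach it in two steps.

\begin{claim}
The morphism $\alpha$ given by $1\mapsto a$, $2\mapsto ab$ is readable.
\end{claim}
For $y\in H_2^*$, the word $[\hat y]$ is the image of $y$ under
$1\mapsto a$, $2\mapsto abb$. Hence $\alpha(y)$ is the only word $x$ such
that $x\,ab\equiv_a[\hat y]\,ab$ and $x\,ab\equiv_b(ab)^r$ for some $r$.
The claim follows from Lemmas~\ref{lem-runs} and~\ref{lem-erase}.

\begin{claim}
The morphism $\beta$ given by $1\mapsto b$, $2\mapsto ab$ is readable.
\end{claim}
Apply to the relation $\{([y],\alpha(y))\mid y\in H_2^*\}$ the symmetry
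that both exchanges the letters and takes mirror images. This symmetry
fixes $ab$, sends $abb$ to $aab$, and sends $a$ to $b$. Thus the relation
\[
\{(\gamma(y),\beta(y))\mid y\in H_2^*\},
\qquad\text{where }\gamma(1)=ab,\ \gamma(2)=aab,
\]
is linearly definable. Now $\gamma$ is readable, since
$\gamma(1)=\alpha(2)$ and $\gamma(2)=\alpha(12)$. It is also injective. We
can thus pass from $[y]$ to $\gamma(y)$, and from $\gamma(y)$ to
$\beta(y)$, which proves the claim.

\medskip
We now turn to $\iota$. Let $y\in H_2^*$ and write
$1\,y\,2=1^{x_1}2^{z_1}\cdots 1^{x_r}2^{z_r}$, with positive exponents. Let
$f$ be the morphism that fixes $1$ and $2$ and maps $3$ to $12$. The word
\[
\rho=\prod_{j=1}^r 1^{x_j-1}\,3\,2^{z_j-1}
\]
is the only word in $(1^*32^*)^+$ with $f(\rho)=1\,y\,2$. By
Proposition~\ref{prop-morphisms}, $[\rho]$ is linearly definable from
$[y]$. Consider the morphisms
\[
h_a:\ 1\mapsto a,\ 2\mapsto\eps,\ 3\mapsto ab,
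\qquad
h_b:\ 1\mapsto\eps,\ 2\mapsto b,\ 3\mapsto ab .
\]
They factor through $\alpha$ and $\beta$ respectively, so they are
readable. Furthermore
\[
h_a(\rho)=a^{x_1}b\cdots a^{x_r}b,\qquad
h_b(\rho)=ab^{z_1}\cdots ab^{z_r}.
\]
Therefore $\iota(y)$ is the only word $w$ such that
$awb\equiv_a h_a(\rho)$ and $awb\equiv_b h_b(\rho)$.
\end{proof}

\subsection{Larger alphabets}
\label{ssec-larger}

Let $A\supseteq\{a,b\}$ now be any alphabet. We number its letters, so that
$A$ is identified with some $H_k$ and each $w\in A^*$ has a code
$[w]\in\{a,b\}^*$.

\begin{proposition}[Coding]
\label{prop-code}
The function $w\mapsto[w]$ is linearly definable in $(A^*,\sw)$.
\end{proposition}
\begin{proof}
For $|A|=2$ this follows from Proposition~\ref{prop-decode}. Assume
$|A|\geq 3$. For any $B\subseteq A$, the set $B^*$ is definable by
forbidding the other letters. All earlier results are thus available over
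each two-letter subalphabet $B$.

Let $\pi_B(w)$ be obtained from $w$ by deleting the letters outside $B$.
For $|B|=2$ this function is linearly definable: $\pi_B(w)$ is the only
$u\in B^*$ such that $u\sw w$ and $c^{|u|_c+1}\nsw w$ for both $c\in B$.

Next, let $c,d,e$ be distinct letters, $u\in\{c,d\}^*$ and
$v\in\{c,e\}^*$. Then $v$ is obtained from $u$ by renaming $d$ into $e$ if
and only if there are $w,w'\in\{c,d,e\}^*$ with
\begin{gather*}
\pi_{\{c,d\}}(w)=\pi_{\{c,d\}}(w')=u,\qquad
\pi_{\{c,e\}}(w)=\pi_{\{c,e\}}(w')=v,\\
\pi_{\{d,e\}}(w)\in(de)^*,\qquad \pi_{\{d,e\}}(w')\in(ed)^* .
\end{gather*}
In one direction, we obtain $w$ and $w'$ from $u$ by replacing $d$ with
$de$ and with $ed$. In the other, the conditions give $|u|_c=|v|_c$ and
$|u|_d=|v|_e$. The word $w$ shows that the $j$th $d$ of $u$ is preceded by
at most as many $c$'s as the $j$th $e$ of $v$, and $w'$ shows the opposite
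inequality.

For each two-letter $B$, let $h_B:A^*\to\{a,b\}^*$ be $\pi_B$ followed by
at most two such renamings that take $B$ onto $\{a,b\}$. The function
$w\mapsto h_B(w)$ is linearly definable by the above, and
$[y]\mapsto h_B(y)$ is linearly definable by
Proposition~\ref{prop-decode}. Two distinct words have distinct projections
on some two-letter subalphabet, as one sees after removing their longest
common prefix. Hence $[w]$ is the only code $[y]$, with $y\in A^*$, such
that $h_B(y)=h_B(w)$ for all $B$.
\end{proof}

\section{Definability of recursively enumerable relations}
\label{sec-re}

We can now state the main result. The constants hidden in the $O$-notation
depend only on the given machine or formula.

\begin{theorem}[Witness length and running time]
\label{thm-main}
Let $|A|\geq 2$ and $R\subseteq(A^*)^d$.

\noindent
1.\ If a queue machine accepts $R$, then $R$ is defined by an existential
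formula for which every tuple accepted in $t$ steps has witness length in
$O(t+1)$.

\noindent
2.\ If an existential formula defines $R$, then $R$ is accepted by a queue
machine that accepts every tuple $\bar w$ of witness length $\ell$ in
$O(|\bar w|+\ell+1)$ steps.
\end{theorem}
\begin{proof}
1.\ Let the machine have $s$ queues, queue alphabet $\Lambda$, and set of
transitions $\Delta$. Let $\Gamma=\Delta\cup\{\$_1,\ldots,\$_s\}$, where
the $\$_i$ are new letters, and let $\$\notin\Lambda$. For each queue $i$,
define morphisms $\inn_i,\out_i:\Gamma^*\to(\Lambda\cup\{\$\})^*$ as
follows. A transition that appends a letter to queue $i$ is mapped to this
letter by $\inn_i$. A transition that removes a letter from queue $i$ is
mapped to this letter by $\out_i$. Both morphisms map $\$_i$ to $\$$. All
other images are empty.

\begin{claim}
Let $\sigma\in\Delta^*$ and $w\in\Lambda^*$. The operations of $\sigma$ on
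queue $i$ can be executed from content $w$, and leave this queue empty, if
and only if one can insert letters $\$_i$ in $\sigma$ to obtain a word
$\rho$ with
\begin{equation}
\label{eq-queue}
w\;\$\;\inn_i(\rho)=\out_i(\rho)\;\$ .
\end{equation}
In this case at most $|\sigma|$ insertions are needed.
\end{claim}
Write $\rho=\sigma_0\,\$_i\,\sigma_1\cdots\$_i\,\sigma_m$, and call the
$\sigma_j\in\Delta^*$ \emph{rounds}. Comparing the factors between
occurrences of $\$$ shows that~\eqref{eq-queue} is equivalent to
\[
\out_i(\sigma_0)=w,\qquad
\out_i(\sigma_j)=\inn_i(\sigma_{j-1})\ \ (1\leq j\leq m),\qquad
\inn_i(\sigma_m)=\eps .
\]
If these equalities hold then, by induction on $j$, each round removes
exactly the letters present at its start. So the operations can be
executed, and the queue is empty at the end.

Conversely, given an execution that leaves the queue empty, start a new
round just before each removal of a letter that was appended during the
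current round. Then no round removes a letter that it appended itself.
Every round removes all the letters present at its start: for the last
round this is because the queue ends empty, and for the others it follows
from the FIFO order. The last round appends nothing, again because the
queue ends empty. This gives the equalities above. Each new round begins
with a removal, so $m\leq|\sigma|$, and the claim is proved.

\medskip
Let $L\subseteq\Gamma^*$ be the regular language of the words that, once
all the $\$_i$ are erased, form a path from the initial state to a final
state. Put $w_i=\eps$ for $d<i\leq s$. The insertions for different queues
do not interfere, since $\inn_i$ and $\out_i$ erase $\$_j$ for $j\neq i$.
By the claim, $(w_1,\ldots,w_d)\in R$ if and only if there is $\rho\in L$
such that
\[
[w_i]\,[\$]\,[\inn_i(\rho)]=[\out_i(\rho)]\,[\$]
\qquad\text{for }i=1,\ldots,s .
\]
Here $\Gamma$ and $\Lambda\cup\{\$\}$ are numbered so that codes make
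sense, the second numbering extending that of $A$.

By Propositions~\ref{prop-morphisms} and~\ref{prop-code} and
Lemma~\ref{lem-concat}, this is a linearly definable relation between
$w_1,\ldots,w_d$ and $[\rho]$. Quantifying $[\rho]$ yields an existential
formula for $R$. An accepting run with $t$ steps provides some $\rho$ with
$|\rho|\leq(s+1)t$. Since also $|\bar w|\leq t$, the witness length is in
$O(t+1)$.

\medskip
2.\ The machine appends an end symbol to each input word and guesses the
witnesses letter by letter. It copies each input word and each witness to a
separate queue for each occurrence of the corresponding variable in an
atom. The constants are written by the finite control. Each atom $u\sw v$
is then decided by the greedy left-to-right comparison of two queues, which
are emptied in $O(|u|+|v|+1)$ steps. The finite control evaluates the
Boolean combination.
\end{proof}

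Since queue machines and Turing machines simulate each other with
polynomial overhead, we obtain the following. The case $|A|=2$ of the first
part answers the question of~\cite{BGTZ}.

\begin{corollary}
\label{cor-re}
Let $|A|\geq 2$ and $R\subseteq(A^*)^d$.

\noindent
1.\ $R$ is existentially definable in $(A^*,\sw)$ with constants if and
only if $R$ is recursively enumerable.

\noindent
2.\ $R$ is so definable with polynomially bounded witness length if and
only if $R$ is in $\NP$.
\end{corollary}

\section{On constants and quantifier alternation}
\label{sec-constants}

We return to $A=\{a,b\}$ and draw some consequences of
Corollary~\ref{cor-re}. They rely on the following fact, for which
see~\cite[Section~4]{KS}: two distinct words of the same length $n\geq 3$
do not have the same set of proper subwords.

\begin{lemma}
\label{lem-rigid}
Let $D\subseteq A^*$ be closed under subwords and contain all words of
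length at most $2$. Let $f:D\to A^*$ satisfy
$u\sw v\iff f(u)\sw f(v)$, and assume that $f(D)$ is closed under subwords.
Then $f$ is the restriction of a symmetry.
\end{lemma}
\begin{proof}
The map $f$ is an isomorphism from the subwords of $u$ onto the subwords of
$f(u)$. The length of a word is determined by the longest chain below it,
so $f$ preserves lengths. After composing with the exchange of letters if
necessary, $f$ fixes $a$ and $b$. It then fixes $aa$ and $bb$, and it
permutes $\{ab,ba\}$. After composing with the mirror image if necessary,
it fixes all words of length at most $2$. For longer $u$, by induction,
$u$ and $f(u)$ have the same length and the same proper subwords, so they
are equal.
\end{proof}

\subsection{A single constant}

Some constant is needed in Corollary~\ref{cor-re}, since a relation defined
without constants is invariant under the symmetries. One is enough.

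\begin{proposition}
Let $c=(ab)^5aa$. Every r.e.\ relation over $\{a,b\}$ is defined by an
existential formula whose only constant is $c$.
\end{proposition}
\begin{proof}
Let $D$ be the set of subwords of $c$. It contains all words of length at
most $5$. Introduce a variable $z_u$ for each $u\in D$. Require $z_u\sw c$
for all $u$, and require $z_u\sw z_v$ or $z_u\nsw z_v$ according to whether
$u\sw v$ or not.

In any solution, $u\mapsto z_u$ is an injection of the finite set $D$ into
itself. It is thus an automorphism of $D$, and it fixes the greatest
element $c$. By Lemma~\ref{lem-rigid} it is the restriction of a symmetry.
This symmetry is the identity, because $|c|_a\neq|c|_b$ and $c$ is not a
palindrome. Hence $z_u=u$ for all $u\in D$.

This defines all constants of length at most $5$. By
Lemma~\ref{lem-concat}(1) it defines concatenation, and therefore every
constant. We conclude with Corollary~\ref{cor-re}.
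\end{proof}

\subsection{Quantifier alternation}

As usual, a $\Sigma_i$ formula is a prenex formula with $i$ alternating
blocks of quantifiers, starting with an existential one, and $\Sigma^0_i$
is the $i$th level of the arithmetical hierarchy. The next statement is the
two-letter counterpart of results that~\cite{BGTZ} derives for
$|A|\geq 3$.

\begin{proposition}
Let $R$ be a relation over $\{a,b\}$.

\noindent
1.\ For $i\geq 1$, $R$ is $\Sigma_i$-definable with constants if and only
if $R\in\Sigma^0_i$.

\noindent
2.\ For $i\geq 2$, $R$ is $\Sigma_i$-definable without constants if and
only if $R\in\Sigma^0_i$ and $R$ is invariant under the four symmetries.
\end{proposition}
\begin{proof}
In both parts the left-to-right implication is clear.

1.\ Write $R$ as $\exists y_1\forall y_2\cdots Qy_i\,P(\bar x,\bar y)$,
with $P$ decidable. By Corollary~\ref{cor-re}, both $P$ and its complement
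are existentially definable. So $P$ has an existential definition and a
universal one. We use the one whose quantifiers are of the same kind as
$Q$.

2.\ Let $\phi$ be a $\Sigma_i$ formula with constants that defines $R$. Let
$D=A^{\leq n}$, where $n\geq 2$ bounds the lengths of these constants.
Obtain $\phi'$ from $\phi$ by replacing each constant $u$ with a variable
$z_u$. Let $\theta(\bar z)$ state that the $z_u$, for $u\in D$, are ordered
like the words of $D$, and that
\[
\forall y\ \bigwedge_{u\in D}
\Bigl(y\sw z_u\ \Rightarrow\ \bigvee_{v\in D}y=z_v\Bigr).
\]
By Lemma~\ref{lem-rigid}, the solutions of $\theta$ are exactly the
assignments $z_u=f(u)$, where $f$ is a symmetry. Hence
$\exists\bar z\,(\theta\land\phi')$ defines the union of the four relations
$f(R)$, which is $R$. Since $\theta$ is universal and $i\geq 2$, this
formula can be put in $\Sigma_i$ form.
\end{proof}

\section{Concluding remarks}

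Existential subword constraints define all recursively enumerable relations
as soon as the alphabet has two letters. The marker letter of earlier
proofs can be replaced by the block $a^Nb^N$, and formulae can insert and
remove such blocks with only a linear increase in length. For this reason
the size of the alphabet has no effect on the correspondence between
witness length and running time, beyond constant factors.

Several questions remain. By Theorem~\ref{thm-main}, all rational relations
are linearly definable, but we do not know whether the mirror image
function is. It would also be interesting to know exactly which sets of
constants suffice to define all r.e.\ relations. Finally, Kuske and
Zetzsche ask for which regular languages $L$ the existential theory of
$(L,\sw)$ with constants is decidable~\cite{KZ}. Our constructions use
auxiliary words of many different shapes, so they do not apply directly
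when all variables must range over $L$.

\begin{thebibliography}{99}

\bibitem{AM}
L.~Adleman and K.~Manders.
\newblock Diophantine complexity.
\newblock In \emph{Proc.\ FOCS 1976}, pages 81--88, 1976.

\bibitem{BGTZ}
P.~Baumann, M.~Ganardi, R.~S. Thinniyam, and G.~Zetzsche.
\newblock Existential definability over the subword ordering.
\newblock \emph{Logical Methods in Computer Science}, 19(4), 2023.
\newblock arXiv:2210.15642.

\bibitem{brandenburg}
F.-J. Brandenburg.
\newblock Multiple equality sets and Post machines.
\newblock \emph{Journal of Computer and System Sciences}, 21(3), 1980.

\bibitem{HSZ}
S.~Halfon, Ph.~Schnoebelen, and G.~Zetzsche.
\newblock Decidability, complexity, and expressiveness of first-order logic
over the subword ordering.
\newblock In \emph{Proc.\ LICS 2017}, 2017.
\newblock arXiv:1701.07470.

\bibitem{KNS}
P.~Karandikar, M.~Niewerth, and Ph.~Schnoebelen.
\newblock On the state complexity of closures and interiors of regular
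languages with subwords and superwords.
\newblock \emph{Theoretical Computer Science}, 610:91--107, 2016.

\bibitem{KS}
P.~Karandikar and Ph.~Schnoebelen.
\newblock Decidability in the logic of subsequences and supersequences.
\newblock In \emph{Proc.\ FSTTCS 2015}, 2015.
\newblock arXiv:1510.03994.

\bibitem{KSY}
O.~V. Kudinov, V.~L. Selivanov, and L.~V. Yartseva.
\newblock Definability in the subword order.
\newblock In \emph{Proc.\ CiE 2010}, LNCS 6158, 2010.

\bibitem{kuske}
D.~Kuske.
\newblock Theories of orders on the set of words.
\newblock \emph{RAIRO Theoretical Informatics and Applications}, 40(1),
2006.

\bibitem{KZ}
D.~Kuske and G.~Zetzsche.
\newblock Languages ordered by the subword order.
\newblock In \emph{Proc.\ FoSSaCS 2019}, 2019.
\newblock arXiv:1901.02194.

\bibitem{lothaire}
M.~Lothaire.
\newblock \emph{Combinatorics on Words}.
\newblock Addison-Wesley, 1983.

\bibitem{matiyasevich}
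Yu.~V. Matiyasevich.
\newblock \emph{Hilbert's Tenth Problem}.
\newblock MIT Press, 1993.

\end{thebibliography}

\end{document}
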